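\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HF}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline G}
\DeclareMathOperator{\ord}{ord}
\title[Class groups of half-factorial Dedekind domains]{Ulm factors, torsion-free rank, and the class groups of half-factorial Dedekind domains}
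\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim recently proved that a $p$-adically separated $p$-group $P$ which is
the class group of a half-factorial Dedekind domain satisfies
$|P|\le\max\{\aleph_0,|P/pP|\}$. We replace this bound by a structure
theorem for all torsion groups: if $T$ is torsion and $T\oplus\Z^r$ is
such a class group, then $T$ modulo its first Ulm subgroup is a direct sum
of cyclic groups. The obstruction disappears in infinite torsion-free rank
$\rho$. We give an exact criterion for $\rho=\aleph_0$ and realize every
group of infinite rank $\rho$ and cardinality at most
$\max\{\aleph_1,\rho\}$. Consequently all torsion-free groups are
realizable. This bound is optimal for every $\rho$: the least cardinality
of a nonrealizable group of torsion-free rank $\rho$ is $\aleph_1$ if
$\rho$ is finite, and $\max\{\aleph_2,\rho^+\}$ if $\rho$ is infinite.
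\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

An atomic domain is \emph{half-factorial} when the number of irreducible
factors of an element does not depend on the chosen factorization. For the
ring of integers of a number field, this is a condition on the class number
alone \cite{Carlitz}. A general Dedekind domain can have any abelian group
as its class group \cite{Claborn}, and its half-factoriality depends on
which classes contain prime ideals. This leads to the realization problem:
\begin{quote}
Which abelian groups are class groups of half-factorial Dedekind domains?
\end{quote}
Let $\HF$ denote the class of these groups. They are exactly the groups
that are generated, as monoids, by a subset whose monoid of zero-sum
sequences is half-factorial \cite{ChapmanGeroldinger}.

Geroldinger and G\"obel showed that $\HF$ contains all Warfield groups,
among them the simply presented groups, and all countable groups
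\cite{GeroldingerGoebel}. The first groups outside $\HF$ were found by Kim
\cite{Kim}. By the main theorem of that paper, a $p$-group $P\in\HF$ with
$\bigcap_rp^rP=0$ satisfies
\begin{equation}\label{eq:kim}
 |P|\le\max\{\aleph_0,|P/pP|\}.
\end{equation}
It follows there that the torsion subgroup $P_p$ of $\prod_j\Z/p^j\Z$ is
not in $\HF$, and that the smallest groups outside $\HF$ have cardinality
$\aleph_1$. Whether \eqref{eq:kim} is sufficient is left open. The theorem
also says nothing about groups with elements of infinite height or of
infinite order.

We treat both kinds of groups. For a torsion group $T$, let
$T^1=\bigcap_{n\ge1}nT$ be its first Ulm subgroup. \emph{Rank} means
torsion-free rank unless the group is finite.

\begin{maintheorem}
All groups below are abelian.
\begin{enumerate}
\item Let $T$ be a torsion group and $r\ge0$ an integer. If
$T\oplus\Z^r\in\HF$, then $T/T^1$ is a direct sum of cyclic groups. The
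converse holds whenever $T^1$ is simply presented.
\item Let $F\subseteq G$ be free of rank $\aleph_0$, with $G/F$ torsion.
Then $G\in\HF$ if and only if $G/F$ is generated by the union of an
increasing sequence of sets with finite Davenport constants.
\item Every group $G$ of infinite rank $\rho$ with
$|G|\le\max\{\aleph_1,\rho\}$ belongs to $\HF$. So does every
torsion-free group.
\item The least cardinality of a group of rank $\rho$ outside $\HF$ is
$\aleph_1$ if $\rho$ is finite, and $\max\{\aleph_2,\rho^+\}$ if $\rho$ is
infinite.
\end{enumerate}
\end{maintheorem}

A direct sum of cyclic $p$-groups satisfies \eqref{eq:kim}, so (1) implies
Kim's bound. The rank-zero case of (4) is Kim's result. No axioms beyond
ZFC are used.

Kim's proof shows that certain generators cannot be $p$-adically close.
Once elements of infinite height are present, generators of equal order
can accumulate. We show that their closure is nevertheless a scattered
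space. Otherwise one can arrange them along a tree. Multiplying many
zero-sum sequences with a common part, and discarding that part, then
raises the number of leaves per unit of weight. This step can be repeated
more often than the finitely many available ratios allow. The finite
ingredient is Kim's selection of a subgroup from a given generating set
\cite[Lemma~3.2]{Kim}.

In infinite rank, free coordinates can be used to force every minimal
zero-sum sequence to contain exactly one term from a distinguished list.
This gives (2), and a system of forests on $\omega_1$ leads to (3). The
counterexamples for (4) are built from two systems of ladders.

Section~\ref{sec:preliminaries} contains the conventions and two lemmas on
relative atoms. Part (1) is proved in Section~\ref{sec:obstruction}, parts
(2) and (3) in Section~\ref{sec:realization}, and part (4) in
Section~\ref{sec:counterexamples}, which ends with the cases that remain
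open.

\section{Weights and relative atoms}\label{sec:preliminaries}

We express half-factoriality by weights and then enlarge a generating
family without changing the weights of its atoms. Our references are
\cite{Fuchs} for abelian groups and \cite{EklofMekler} for set-theoretic
methods.

\subsection{Conventions and known results}

Groups are abelian and $\N=\{1,2,\dots\}$. We work with indexed
\emph{families} $S$ in a group $G$, whose members are called
\emph{letters}. Distinct letters may have the same value. The subgroup and
submonoid generated by $S$ are $\langle S\rangle$ and $[S]$. If $[S]$
contains a subgroup $F$ with $G/F$ torsion, then $[S]=\langle S\rangle$.

A \emph{sequence} is a finite multiset $X$ of letters, written
multiplicatively, and $\sigma(X)$ is its sum. Let $E\subseteq G$ be a
subgroup. A nonempty sequence is \emph{$E$-irreducible} if no proper
nonempty subsequence has its sum in $E$. It is an \emph{$E$-atom} if, in
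addition, its own sum lies in $E$. Every sequence with sum in $E$ is a
product of $E$-atoms. An \emph{atom} is a $0$-atom.

The \emph{Davenport constant} of $S$ is the supremum of the lengths of its
atoms. It is at most $|G|$ when $G$ is finite. It is finite when $S$ is
finite, by Dickson's lemma: every infinite sequence of vectors in
$\Z_{\ge0}^d$ has a term that is coordinatewise at most a later term.

A family is \emph{half-factorial} if all factorizations of any given
zero-sum sequence into atoms have the same length. A function
$w:S\to\R$ is extended additively to sequences and called a \emph{weight}.
A family is half-factorial if and only if some rational weight takes the
value one on every atom. Indeed, factorization length is then additive,
and it extends to a homomorphism $\Z^{(S)}\to\Q$ because $\Q$ is
divisible. The converse is clear. In a torsion group this weight is the
classical cross number, given by $w(s)=1/\ord(s)$.

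\begin{theorem}[Known results]\label{thm:known}
\leavevmode
\begin{enumerate}
\item A group $G$ belongs to $\HF$ if and only if $G=[S]$ for a
half-factorial family $S$ \cite[Theorem~3.6]{ChapmanGeroldinger}.
\item The class $\HF$ contains all simply presented groups and all
countable groups, and it is closed under direct sums
\cite[Theorems~5.1 and~5.3, Lemma~3.5]{GeroldingerGoebel}.
\item If $F\subseteq G$ is free and $G/F$ is a divisible torsion group,
then $G\in\HF$ \cite[Corollary~5.2]{GeroldingerGoebel}.
\end{enumerate}
\end{theorem}

See also \cite[Theorem~2.1 and Corollary~4.5]{Kim}. Assertion (1) is
usually stated for subsets; one passes from a family to a subset by keeping
one letter for each value.

A \emph{model} is an elementary submodel $M$ of $H(\theta)$, for a
sufficiently large regular $\theta$, that contains the objects under
discussion, such as $G$, $S$, and $w$. Then $M\cap G$ is a pure subgroup of
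$G$. It is generated by $M\cap S$ if $S$ generates $G$.

\subsection{Persistent letters}

\begin{lemma}\label{lem:triangular}
Let $U_1,\dots,U_k$ be sequences with sums in a subgroup $E$. Suppose that
$U_i$ is $E_i$-irreducible, where $E_i$ is generated by $E$ and the letters
of $U_1,\dots,U_{i-1}$. If $U_i'$ are subsequences of $U_i$ with
$\sigma(U_1'\cdots U_k')\in E$, then each $U_i'$ is empty or equals $U_i$.
\end{lemma}

\begin{proof}
We have $\sigma(U_k')\in E_k$, so $U_k'$ is empty or equals $U_k$. In both
cases $\sigma(U_k')\in E$, and induction applies.
\end{proof}

Let $w$ be a weight on $S$. A pair $(g,\lambda)\in G\times\R$ is
\emph{persistent} if, for every finitely generated subgroup $E$, there is
an $E$-irreducible sequence over $S$ with sum $g$ and weight $\lambda$. We
regard such a pair as a letter of value $g$ and weight $\lambda$. For
$s\in S$, the pair $(s,w(s))$ is persistent. Let $S^*$ consist of $S$ and
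all persistent pairs.

\begin{lemma}\label{lem:persistent}
\leavevmode
\begin{enumerate}
\item Every atom over $S^*$ has the weight of some atom over $S$.
\item If $w$ has countable range, $M$ is a model, and $U$ is an
$(M\cap G)$-atom over $S$, then $(\sigma(U),w(U))$ is persistent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $E$ be generated by the letters of the given atom. Replace its
terms, one after another, by sequences $U_i$ over $S$ that have the same
sums and weights and satisfy the hypothesis of
Lemma~\ref{lem:triangular}. Their product is an atom.

For (2), the pair belongs to $M$, since the possible weights form a
countable set in $M$. If it were not persistent, a finitely generated
subgroup $E\in M$ would witness this. But then $E\subseteq M\cap G$, so $U$
is $E$-irreducible.
\end{proof}

\section{Scattered generators and a structural obstruction}
\label{sec:obstruction}

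We first isolate a weakening of half-factoriality that passes to suitable
quotients. Under this hypothesis the generators of large weight have
scattered closure. It follows that models define closed subgroups, and an
induction on cardinality gives the cyclic decomposition.

\subsection{Discrete weights and the cost of a completion}

Let $S$ generate a torsion group $G$. A weight $w\ge0$ on $S$ is
\emph{discrete} if the following hold.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item The set $\Lambda$ of weights of atoms has only finitely many members
$\ge\eps$, for each $\eps>0$.
\item The letters of weight zero have bounded order.
\end{enumerate}
Since $\ord(s)w(s)\in\Lambda$, a discrete weight has countable range, and
the letters of weight at least $\eps$ have bounded order.

Fix a prime $p$. Write $G_p$ for the $p$-component, put
$p^\omega G=\bigcap_rp^rG$, and let
\[
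 \pi:G\longrightarrow\Gb=G/p^\omega G\cong G_p/p^\omega G_p
\]
be the quotient map. The $p$-adic topology of $\Gb$ is metrizable, and
$G/G^1$ is the direct sum of the groups $\Gb$ over all primes.

The next lemma is a form of \cite[Lemma~3.2]{Kim}. It involves no weights.

\begin{lemma}\label{lem:deep}
Let $S$ generate a torsion group $G$, and let $Y\subseteq p^rG_p$ be
finite. There is a finite subfamily $A\subseteq S$ with
$Y\subseteq\langle A\rangle$ such that every letter of $A$ has order
divisible by $p^{r+1}$ and
\[
 \langle A\rangle[p^n]\subseteq p^{r+1-n}G\qquad(1\le n\le r+1).
\]
\end{lemma}

\begin{proof}
Choose a minimal finite $A$ with $Y\subseteq p^rK$, where
$K=\langle A\rangle_p$. Let $s_p$ denote the $p$-component of $s$. The
elements $p^rs_p$, for $s\in A$, generate the finite $p$-group $p^rK$
irredundantly. They are therefore nonzero, and $p^rK$ has $|A|$ cyclic
factors. Since $K$ has at most $|A|$ cyclic factors, all of them have order
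greater than $p^r$.
\end{proof}

We call a finite subfamily with the last two properties \emph{$r$-deep}. If
$A_m$ is $m$-deep for each $m$, then
\begin{equation}\label{eq:limit}
 g_m\in\langle A_m\rangle,\quad\sup_m\ord(g_m)<\infty
 \quad\Longrightarrow\quad\pi(g_m)\to0.
\end{equation}

From here through Proposition~\ref{prop:closed}, let $w$ be a discrete
weight on $S$. Call a sequence \emph{positive} if all its letters have
positive weight. By (D2), there is $r_0$ such that every sequence over an
$r$-deep subfamily with $r\ge r_0$ is positive.

\begin{lemma}\label{lem:cost}
Let $H_0$ be a countable subgroup of $p^\omega G_p$. There is a subadditive
function $\nu:G\to[0,\infty]$ for which the \emph{cost}
$c(X)=w(X)+\nu(-\sigma(X))$ of a nonempty positive sequence $X$ has the
following properties.
\begin{enumerate}
\item If $c(X)<\infty$, then $\pi(\sigma(X))=0$.
\item If $c(X)<\infty$ or $\sigma(X)\in H_0$, then $X=X_1\cdots X_l$ with
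$X_i$ nonempty, $c(X_i)\in\Lambda$, and $c(X)=\sum_ic(X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $H_0$. For $m\ge r_0$, choose an $m$-deep subfamily $A_m$ whose
span contains the first $m$ elements. Let $\nu_m(g)$ be the least weight of
a sequence over $A_m$ with sum $g$, or $\infty$ if there is none. Fix a
nonprincipal ultrafilter $\UU$ on $\N$ and put $\nu=\lim_\UU\nu_m$. This
function is subadditive, and (1) follows from \eqref{eq:limit}.

Under either hypothesis in (2), for $\UU$-almost all $m$ there is a
sequence $C_m$ over $A_m$ with sum $-\sigma(X)$. Take one of least weight
and factor $XC_m$ into atoms $X_iC_{m,i}$. By minimality, every $X_i$ is
nonempty and $w(C_{m,i})=\nu_m(-\sigma(X_i))$. There are finitely many
partitions of $X$. By (D1) and the positivity of $X$, there are also
finitely many possible weights $w(X_iC_{m,i})$. Hence the partition and
these weights are constant for almost all $m$, and the weights equal
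$c(X_i)$.
\end{proof}

\subsection{Scatteredness}

A topological space is \emph{scattered} if each nonempty subspace has an
isolated point.

\begin{theorem}\label{thm:scattered}
For every $\eps>0$, the closure $Z_\eps$ of
$\{\pi(s):s\in S,\ w(s)\ge\eps\}$ in $\Gb$ is scattered.
\end{theorem}

\begin{proof}
Suppose that $Y\subseteq Z_\eps$ is nonempty and has no isolated point.
Only finitely many pairs $(m,\lambda)\in\N\times\Lambda$ satisfy
$m\eps\le\lambda$. Let $k$ exceed their number. Choose $n\in\N$ prime to
$p$ with $ns\in G_p$ whenever $w(s)\ge\eps$.

\emph{Step 1: build a tree with independent edges.}
The nodes are the words over $\N$ of length at most $k$, and the leaves are
the words of length $k$. Enumerate the nodes in order type $\omega$ so that
each nonempty word $\tau$ comes after its parent $\tau^-$. Choose
$x_\varnothing\in Y$ and put $B_\varnothing=\langle x_\varnothing\rangle$.

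At a later node $\tau$, take $r\ge r_0$ such that $p^r\Gb$ meets the sum of
the finite groups $B_\upsilon$ already defined trivially. Choose $x_\tau$
with
\[
 d_\tau=x_\tau-x_{\tau^-}\in p^r\Gb
\]
as follows. If $\tau$ is not a leaf, take $x_\tau\in Y$ with $d_\tau\ne0$.
If $\tau$ is a leaf, take $x_\tau=\pi(s_\tau)$ for a letter with
$w(s_\tau)\ge\eps$.

Apply Lemma~\ref{lem:deep} to the family $\pi(S)$ in $\Gb$. It gives a
finite $A_\tau\subseteq S$ such that $B_\tau=\pi(\langle A_\tau\rangle)$
contains $d_\tau$ and $B_\tau[p]\subseteq p^r\Gb$. The letters of $A_\tau$
have order divisible by $p^{r+1}$; we may assume that $r_0$ is so large
that this forces positive weight. By the choice of $r$, the sum of all the
$B_\tau$ is direct. Finally, choose a sequence $W_\tau$ over $A_\tau$ with
\[
 \sigma(W_\tau)\in G_p,\qquad\pi(\sigma(W_\tau))=-nd_\tau.
\]

For a leaf $\tau$ and $1\le j\le k$, put
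\[
 T_j(\tau)=s_\tau^{\,n}\prod_{i=j}^kW_{\tau|i},
\]
where $\tau|i$ is the initial word of length $i$. In products of these
sequences, each occurrence of a letter remembers the factor $s_\tau^n$ or
$W_\upsilon$ from which it came. A leaf $\tau$ is \emph{active} in a
subsequence if the number of occurrences taken from $s_\tau^n$ is prime to
$p$. We use the cost from Lemma~\ref{lem:cost}, with $H_0$ the intersection
of $p^\omega G_p$ and the countable group generated by all the chosen
letters.

\emph{Step 2: set up the induction.}
Give $\N^l$ the iterated ultrafilter. Thus a property holds for almost all
words $i\eta$ if, for $\UU$-almost all $i\in\N$, it holds for almost all
$\eta\in\N^{l-1}$. For $l=0$, it must hold for the empty word.

Say that $(m,\lambda)\in\N\times\Lambda$ \emph{occurs at level $j$} if there
is a finite set $R\subseteq\N^j$ such that, for almost all
$\eta\in\N^{k-j}$, the sequence
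\begin{equation}\label{eq:product}
 \prod_{\tau\in R}T_j(\tau\eta)
\end{equation}
has a subsequence $X_\eta$ of cost $\lambda$ with exactly $m$ active
leaves. Such a pair satisfies $m\eps\le\lambda$.

Some pair occurs at level one. Indeed, take $|R|=\ord(x_\varnothing)$. The
sum of \eqref{eq:product} then lies in $G_p$ and has image
$|R|nx_\varnothing=0$, so it lies in $H_0$. Every leaf $\tau\eta$ with
$\tau\in R$ is active in this product, and hence in one of the factors
given by Lemma~\ref{lem:cost}(2). There are finitely many possible pairs,
so one pair serves for almost all $\eta$.

We claim that if $(m,\lambda)$ occurs at a level $j<k$, then some
$(m',\lambda')$ with $m'/\lambda'>m/\lambda$ occurs at level $j+1$. This
yields $k$ distinct pairs, contrary to the choice of $k$.

\emph{Step 3: discard a common part.}
Let $R$ and $X_\eta$ witness $(m,\lambda)$ at level $j<k$. The part of
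$X_\eta$ taken from $\prod_{\tau\in R}W_\tau$ is the same sequence $W$ for
almost all $\eta$. Write $X_\eta=WX_\eta'$ for these $\eta$.

The sequence $W$ is nonempty. To see this, let the leaf $\tau\eta$ be
active, with multiplicity $a$. Were $W$ empty, the $B_\tau$-component of
$\pi(\sigma(X_\eta))$ would be $ad_\tau\ne0$, contradicting
Lemma~\ref{lem:cost}(1).

Put $q=\ord(\sigma(W))$. Choose a set $I\subseteq\N$ of size $q$ such that,
for each $i\in I$, the preceding description of $X_{i\zeta}$ holds for
almost all $\zeta\in\N^{k-j-1}$. For almost all $\zeta$ we can then form
\[
 V_\zeta=\prod_{i\in I}X_{i\zeta}'.
\]
This is a subsequence of
$\prod_{\tau\in R,\,i\in I}T_{j+1}(\tau i\zeta)$ with $qm$ active leaves.
It has the same sum as $\prod_{i\in I}X_{i\zeta}=W^qV_\zeta$.
Subadditivity of $\nu$ therefore gives
\[
 c(V_\zeta)\le q\lambda-qw(W)<q\lambda.
\]
Factor $V_\zeta$ by Lemma~\ref{lem:cost}(2). Each active leaf remains
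active in at least one factor. Hence some factor has cost
$\lambda'\in\Lambda$ and $m'$ active leaves, where
$m'/\lambda'>m/\lambda$. Again one pair serves for almost all $\zeta$. This
proves the claim.
\end{proof}

\subsection{Closed subgroups and the cyclic decomposition}

\begin{proposition}\label{prop:closed}
If $M$ is a model and $N=M\cap G$, then $\pi(N)$ is closed in $\Gb$.
\end{proposition}

\begin{proof}
Adjoin to $S$ all persistent pairs of positive weight. By
Lemma~\ref{lem:persistent}(1), the weight remains discrete. Let $Z_\eps$,
for rational $\eps>0$, be the scattered sets attached to this larger
family. They belong to $M$.

\emph{Step 1: points of $Z_\eps$ in the closure of $\pi(N)$ lie in
$\pi(N)$.}
Well-order $Z_\eps$ by repeatedly removing a point that is isolated among
those remaining, and take such a well-ordering in $M$. Each $z\in Z_\eps$
is the last point of $Z_\eps$ in some coset $z+p^r\Gb$. If $z$ is in the
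closure of $\pi(N)$, this coset belongs to $M$. Hence
$z\in M\cap\Gb=\pi(N)$.

\emph{Step 2: decompose an arbitrary limit.}
Let $z$ lie in the closure of $\pi(N)$. After translating by an element of
$\pi(N)$, we have $z=\pi(x)$ with $x\in p^{r_0}G_p$. Thus $x=\sigma(X)$ for
a positive sequence $X$. Choose a rational $\eps>0$ below the weights of
its letters.

For each $m$, choose $v_m\in N$ with $v_m-x\in p^mG_p$, and a sequence
$D_m$ with sum $v_m-x$ over an $m$-deep subfamily of $S$. Factor $XD_m$
into $N$-atoms, and write those meeting $X$ as $X_iD_{m,i}$. Restrict to
infinitely many $m$ for which the partition $X=\prod_iX_i$ is the same.

By Lemma~\ref{lem:persistent}(2), each $v_{m,i}=\sigma(X_iD_{m,i})\in N$ is
the value of a persistent letter of weight at least $\eps$. These elements
have bounded order, and hence so do the sums $\sigma(D_{m,i})$. Now
\eqref{eq:limit} gives $\pi(v_{m,i})\to\pi(\sigma(X_i))$. By Step~1, every
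$\pi(\sigma(X_i))$ lies in $\pi(N)$. Their sum is $z$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
If a torsion group $G$ has a generating family $S$ with a discrete weight,
then $G/G^1$ is a direct sum of cyclic groups.
\end{theorem}

\begin{proof}
Fix $p$. We show by induction on $|S|$ that $\Gb$ is a direct sum of cyclic
groups. For countable $S$ this is Pr\"ufer's theorem on countable
$p$-groups without elements of infinite height \cite[\S17]{Fuchs}.

Otherwise choose a continuous chain of models $M_\xi$, each of cardinality
less than $|S|$, whose union includes $S$, with $M_0$ countable. Put
$N_\xi=M_\xi\cap G$. The group $Q=N_{\xi+1}/N_\xi$ is generated by the
image of $M_{\xi+1}\cap S$, to which we give the original weights. Its
atoms are $N_\xi$-atoms $U$, and Lemma~\ref{lem:persistent} shows that
\[
 \ord(\sigma(U))\,w(U)\in\Lambda.
\]
This gives (D1) for $Q$, and (D2) is clear. By induction, $Q/p^\omega Q$ is
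a direct sum of cyclic groups.

Consider the surjection $Q\to\pi(N_{\xi+1})/\pi(N_\xi)$. Its kernel is the
image of $N_{\xi+1}\cap p^\omega G=p^\omega N_{\xi+1}$, so it lies in
$p^\omega Q$. By Proposition~\ref{prop:closed}, the target has no nonzero
element of infinite height. Thus the kernel equals $p^\omega Q$.

The subgroup $\pi(N_\xi)$ is pure in $\Gb$, because $N_\xi$ is pure in $G$.
By Kulikov's theorem, a pure subgroup is a direct summand if the quotient
is a direct sum of cyclic groups \cite[\S28]{Fuchs}. Every step of the
continuous chain $\pi(N_\xi)$ therefore splits. Its first member is
countable and its union is $\Gb$, which completes the proof.
\end{proof}

\subsection{Application to half-factorial families}

For a half-factorial family in a torsion group, the cross number is a
discrete weight. A finitely generated free summand requires a short
additional argument.

\begin{proposition}\label{prop:finite-rank}
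If $T$ is torsion and $G=T\oplus\Z^r\in\HF$, then $T$ has a generating
family with a discrete weight.
\end{proposition}

\begin{proof}
Let $[S]=G$, and let $w$ be a rational weight with value one on all atoms.
Write $\varphi:G\to\Z^r$ for the projection. Choose a finite
$B\subseteq S$ with $\Z^r\subseteq[B]$. Then $N=[B]$ is a subgroup, and
$h=|N/\Z^r|$ is finite.

\emph{Step 1: make the weight nonnegative.}
Consider the inequalities $w(s)+\psi(\varphi(s))\ge0$, for $s\in S$, in a
linear form $\psi$ on $\R^r$. If finitely many were inconsistent, Farkas'
lemma would give a sequence $X$ with $\varphi(\sigma(X))=0$ and $w(X)<0$.
A power of $X$ would be a zero-sum sequence of negative weight, which is
impossible. The inequalities for $s\in B$ define a compact set, so all the
inequalities have a common solution. Replace $w$ by $w+\psi\varphi$. Now
$w\ge0$, and atoms still have weight one. We use the image of $S$ in
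$G/\Z^r\cong T$.

\emph{Step 2: verify \textup{(D1)}.}
If $U$ is an $N$-atom and $Y$ is a shortest sequence over $B$ with sum
$-\sigma(U)$, then $UY$ is an atom. Hence $w(U)=1-w(Y)\ge0$, which leaves
finitely many possibilities. A $\Z^r$-atom is a product of at most $h$
$N$-atoms, so its weight also lies in a finite set.

\emph{Step 3: verify \textup{(D2)}.}
Let $w(s)=0$. By Carath\'eodory's theorem,
$-\varphi(s)=\sum_{b\in B'}y_b\varphi(b)$ with $y_b\ge0$, where
$B'\subseteq B$ has linearly independent image. The $y_b$ lie in
$d^{-1}\Z$ for an integer $d\ge1$ depending only on $B$. There is an atom
of the form $s^a\prod_bb^{ay_b}$, and so $1=a\sum_by_bw(b)$. Thus
$a\le d/\delta$, where $\delta$ is the least positive weight of a letter of
$B$. Since $has\in\Z^r$, the order of $s$ modulo $\Z^r$ is at most
$hd/\delta$.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Main Theorem]
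The first assertion follows from Proposition~\ref{prop:finite-rank} and
Theorem~\ref{thm:cyclic}. For the converse we use Nunke's theorem
\cite{Nunke}, in the following form: a $p$-group $P$ is simply presented if
$p^\omega P$ and $P/p^\omega P$ are \cite[\S\S82--83]{Fuchs}. It shows that
$T$ is simply presented, and Theorem~\ref{thm:known}(2) applies.
\end{proof}

\begin{example}
The group $P_p$ has $P_p^1=0$ and violates \eqref{eq:kim}, so it is not a
direct sum of cyclic groups. Subgroups of direct sums of cyclic groups are
again such sums \cite[\S18]{Fuchs}. Hence $P_p\oplus T\oplus\Z^r\notin\HF$
for every torsion group $T$ and every $r$. Take $r=0$ and let $T$ be an
elementary $p$-group of cardinality $2^{\aleph_0}$. The result is a
$p$-adically separated group outside $\HF$ that satisfies \eqref{eq:kim}.
\end{example}

\section{Realization in infinite rank}\label{sec:realization}

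With infinitely many free coordinates, bounds on the lengths of atoms can
be converted into half-factoriality. We prove this for rank $\aleph_0$ and
then establish such bounds for every torsion group of cardinality at most
$\aleph_1$.

\subsection{An exact criterion in countable rank}

\begin{theorem}\label{thm:criterion}
Let $F=\bigoplus_{n\ge1}\Z e_n$ be a free subgroup of $G$ with $G/F$
torsion. Then $G\in\HF$ if and only if $G/F$ is generated by the union of
sets $T_1\subseteq T_2\subseteq\cdots$ with finite Davenport constants.
\end{theorem}

\begin{proof}
The coordinates on $F$ extend to a homomorphism
$\varphi=(\varphi_n)_n:G\to\bigoplus_n\Q$, whose kernel is the torsion
subgroup. Put $F_n=\bigoplus_{j\ge n}\Z e_j$. In Steps 1--3 we assume that
the sets $T_n$ exist.

\emph{Step 1: assign levels.}
Lift each $t\in\bigcup_nT_n$ to a letter $y\in G$. Assign to $y$ a
\emph{level} $m$ such that $t\in T_m$ and $\varphi_j(y)=0$ for $j>m$. For
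each $m$, add one further letter $e_m$ of level $m$. Let $S_m$ be the
family of letters of level at most $m$. The $F$-atoms over $S_m$ have
bounded length. In particular, the letters of $S_m$ have bounded order
modulo $F$, so their coordinates have a common denominator.

\emph{Step 2: adjust one coordinate at a time.}
At stage $n$ we add integer multiples of $e_n$ to the letters of level at
least $n$. Each letter is thus changed only finitely often. Suppose that
$\varphi_1,\dots,\varphi_{n-1}$ take finitely many values on each $S_m$.

An $F_n$-atom over $S_m$ is a product of $F$-atoms. Their sums form a
minimal zero-sum sequence over a fixed finite subset of $F/F_n$. Hence the
lengths of the $F_n$-atoms over $S_m$ are bounded by some
$D_{n,m}\in\N$. Neither the present stage nor later ones change which
sequences are $F_n$-atoms. Put $d_n=D_{n,n}$ and $M_n=d_n\cdot d_n!$.
Arrange that
\begin{align*}
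 0<\varphi_n(y)&\le1&&\text{if $y$ has level $n$},\\
 -1<\varphi_n(y)+D_{n,m}+M_n&\le0&&\text{if $y$ has level $m>n$}.
\end{align*}
Then $\varphi_n$ also takes finitely many values on each $S_m$.

Let $S$ consist of all the adjusted letters and the \emph{distinguished}
letters $b_n=-M_ne_n$. The extra letter of level $n$ lies in
$e_n+\langle e_1,\dots,e_{n-1}\rangle$. By induction on $n$, we get
$\pm e_n\in[S]$. Thus $F\subseteq[S]$, and $[S]=G$.

\emph{Step 3: every atom has exactly one distinguished term.}
A nonempty sequence without distinguished terms has nonzero sum: if $m$ is
its highest level, its $m$th coordinate is positive. So an atom $U$
contains some $b_n$. Take $n$ least, and let $X$ be the product of the
undistinguished terms of $U$. Then $\sigma(X)\in F_n$, and
$\varphi_n(\sigma(X))$ is a positive multiple of $M_n$.

Factor $X$ into $F_n$-atoms, and call a factor \emph{low} if it is a
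sequence over $S_n$. A low factor has sum $je_n$ with $0\le j\le d_n$; call
$j$ its \emph{size}. A factor whose highest level is $m>n$ has $n$th
coordinate at most
\[
 D_{n,m}-(D_{n,m}+M_n)=-M_n.
\]
The total size of the low factors is therefore either exactly $M_n$ or at
least $2M_n$.

In the second case, collect low factors of equal positive size into as many
lots of total size $d_n!$ as possible. The unused factors have total size
less than $d_n\cdot d_n!=M_n$, so there are at least $d_n$ lots. In either
case, some product $X'$ of low factors has sum $M_ne_n$. Since $U$ is an
atom, $U=b_nX'$. The number of distinguished terms is thus a weight with
value one on all atoms, and $G\in\HF$.

\emph{Step 4: prove necessity.}
Now let $[S]=G$, and let $w$ be a rational weight with value one on all
atoms. The \emph{type} of a letter $s$ is $(\varphi(s),w(s))$. There are
countably many types. It suffices to bound the lengths of the $F$-atoms
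over a subfamily $S'$ having finitely many types. Their sums lie in a
finitely generated subgroup of $F$, which is contained in $[B]$ for some
finite $B\subseteq S$.

To an atom over $S'\cup B$, attach the vector that counts its terms of each
type. If one such vector were strictly below another, the difference would
give a nonempty sequence of weight zero whose sum is torsion. A power of it
would be a nonempty zero-sum sequence of weight zero, which is impossible.
By Dickson's lemma, the atoms over $S'\cup B$ have length at most some $L$.

Complete an $F$-atom $U$ over $S'$ to a zero-sum sequence by letters of
$B$, and factor the result into atoms. This partitions $U$ into nonempty
pieces of length at most $L$, with sums in $\langle B\rangle$. These sums
form a minimal zero-sum sequence in the finite group
$(\langle B\rangle+F)/F$. So the length of $U$ is bounded.
\end{proof}

\subsection{Groups of cardinality \texorpdfstring{$\aleph_1$}{aleph 1}}

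The following system of finite sets is well known. It is a form of
Todor\v{c}evi\'c's subadditive functions on $\omega_1$
\cite[Chapter~3]{Todorcevic}. We recall a direct construction.

\begin{lemma}\label{lem:forests}
There are sets $K_n(\alpha)$, for $n\in\N$ and $\alpha<\omega_1$, such that:
\begin{enumerate}
\item $\alpha\in K_n(\alpha)$ and $|K_n(\alpha)|\le n$;
\item the sets $K_n(\alpha)$ increase with $n$ and have union $[0,\alpha]$;
\item $K_n(\beta)=K_n(\alpha)\cap[0,\beta]$ whenever
$\beta\in K_n(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $\alpha$ and also require $n-|K_n(\alpha)|\to\infty$.
Put $K_n(0)=\{0\}$. For $\alpha>0$, choose $\beta_1\le\beta_2\le\cdots$
cofinal in $\alpha$. Choose $n_1<n_2<\cdots$ such that, for $n\ge n_i$, we
have $|K_n(\beta_i)|\le n-i$ and $\beta_1,\dots,\beta_i\in K_n(\beta_i)$.
Put $K_n(\alpha)=\{\alpha\}$ for $n<n_1$, and
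$K_n(\alpha)=K_n(\beta_i)\cup\{\alpha\}$ for $n_i\le n<n_{i+1}$.
Properties (1), (3), and the extra requirement are immediate. Property (2)
follows from $K_n(\beta_i)\subseteq K_n(\beta_j)$ for $i\le j$ and
$n\ge n_j$.
\end{proof}

\begin{proposition}\label{prop:aleph-one}
Every torsion group $Q$ with $|Q|\le\aleph_1$ is the union of an increasing
sequence of sets with finite Davenport constants.
\end{proposition}

\begin{proof}
\emph{Step 1: choose a triangular presentation.}
Write $Q=\{g_\alpha:\alpha<\omega_1\}$, allowing repetitions. For each
$\alpha$, fix a relation $R_\alpha$ expressing the least possible positive
multiple of $g_\alpha$ by earlier elements. Call a set of indices
\emph{closed} if, together with $\alpha$, it contains all indices occurring
in $R_\alpha$. Each $\alpha$ lies in a least closed set $C(\alpha)$, which
is finite by induction on $\alpha$. Every relation supported in a closed
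set $I$ is an integer combination of the $R_\alpha$ with $\alpha\in I$, as
one sees by repeatedly eliminating the largest index.

Put
\[
 I_n=\{\alpha:C(\alpha)\subseteq K_n(\alpha)\text{ and }
          \ord(g_\beta)\le n\text{ for all }\beta\in C(\alpha)\}.
\]
By Lemma~\ref{lem:forests}, these sets are closed, they increase with $n$,
and they cover $\omega_1$. We fix $n$ and show that the atoms over
$(g_\alpha)_{\alpha\in I_n}$ have length at most $n^n$.

\emph{Step 2: descend through the forest.}
Let $c$ be empty or of the form $K_n(\gamma)$. Put
$E(c)=\langle g_\beta:\beta\in c\cap I_n\rangle$. Let $I(c)$ be the set of
$\alpha\in I_n$ for which $c$ is a proper initial segment of $K_n(\alpha)$.
We claim that every $E(c)$-atom $U$ with indices in $I(c)$ has length at
most $n^{n-|c|}$. We use downward induction on $|c|$; the set $I(c)$ is
empty when $|c|=n$.

Partition $I(c)$ into classes $J_\gamma$ according to the least element
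$\gamma$ of $K_n(\alpha)\setminus c$. The set $c\cap I_n$ and each set
$J_\gamma\cup(c\cap I_n)$ are closed. By Step~1, the subgroups generated by
the different classes are independent modulo $E(c)$. Hence the indices of
$U$ lie in a single $J_\gamma$.

Put $c'=c\cup\{\gamma\}=K_n(\gamma)$. The sequence $U$ is a product of at
most $|E(c')/E(c)|\le n$ atoms relative to $E(c')$. Each factor is the
single letter $g_\gamma$ or has its indices in $I(c')$. The claim follows,
and the case $c=\varnothing$ finishes the proof.
\end{proof}

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)} of the Main Theorem]
Part (2) is Theorem~\ref{thm:criterion}. Together with
Proposition~\ref{prop:aleph-one}, it proves (3) for $\rho=\aleph_0$.

Suppose that $|G|=\rho$ is infinite. Enumerate all pairs $(g_\xi,p_\xi)$ of
an element and a prime, for $\xi<\rho$. Each $p_\xi G$ has rank $\rho$, so
we can recursively choose linearly independent elements
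$x_\xi\in g_\xi+p_\xi G$. Extend them to a maximal $\Z$-linearly
independent set, and let $F$ be its span. Then $G/F$ is torsion and
divisible, and Theorem~\ref{thm:known}(3) applies.

Finally, a torsion-free group is countable or has cardinality equal to its
rank.
\end{proof}

\section{Counterexamples in every infinite rank}\label{sec:counterexamples}

It remains to show that the bound in part (3) cannot be raised. We prove
that atoms relative to the sum of two suitable subgroups cannot mix those
subgroups. We then construct a group in which such mixing is unavoidable.

\subsection{Atoms relative to two models}

\begin{lemma}\label{lem:two-models}
Let $[S]=G$, and let $w$ be a rational weight with value one on all atoms.
Let $B\subseteq S$ be such that $L=[B]$ is a subgroup and $G/L$ is torsion.
Let $M_1,M_2$ be models with $M_2\in M_1$ and $L\subseteq M_2$, and put
$N_i=M_i\cap G$. Then the sum of every $(N_1+N_2)$-atom over $S$ lies in
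$N_1+L$ or in $N_2$.
\end{lemma}

\begin{proof}
Suppose that $U$ is a counterexample. Write $\sigma(U)=a+b$ with
$a\in N_1$ and $b\in N_2$. Let $e$ be the order of $a$ modulo $N_2$, and
$f$ the order of $b$ modulo $N_1+L$. Then $2\le e,f<\infty$.

Choose a shortest sequence $Z$ over $B$ with $c=fb+\sigma(Z)\in N_1$.
Regard $b$ as a letter. A subsequence of $b^fZ$ with sum in $N_1$ contains
all or none of the copies of $b$. By the choice of $Z$, it follows that
$b^fZ$ is an $N_1$-atom. Put $g=efa+ec$. Choose a finite
$B_0\subseteq M_1\cap S$ with $-g\in[B_0]$, and put
$E_0=\langle a,c,B_0\rangle\subseteq N_1$.

\emph{Step 1: make copies in $M_1$.}
Recursively choose $(U_j,Z_j,b_j)\in M_1$, for $j\in\N$, with the following
properties. The sequences $U_j,Z_j$ are over $S$ and have the same weights
as $U,Z$, and
\[
 b_j\in N_2,\qquad\sigma(U_j)=a+b_j,\qquad fb_j+\sigma(Z_j)=c.
\]
Moreover, $U_j$ is $(E_{j-1}+N_2)$-irreducible and $b_j^fZ_j$ is
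$E_{j-1}$-irreducible. Here $E_j\subseteq N_1$ is generated by $E_{j-1}$,
$b_j$, and the letters of $U_jZ_j$. Each choice is possible by
elementarity: $(U,Z,b)$ has the stated properties, and all the parameters
belong to $M_1$.

Let $J\subseteq\N$ have $e$ elements. Lemma~\ref{lem:triangular}, with
$E=\langle a\rangle+N_2$, shows that $\prod_{j\in J}U_j$ is an $N_2$-atom.
By Lemma~\ref{lem:persistent}(2), there is a persistent letter $v_J$ with
value $ea+\sum_{j\in J}b_j$ and weight $ew(U)$.

\emph{Step 2: form long relative atoms.}
For $k\in\N$, identify $(\Z/k\Z)\times\{1,\dots,e\}$ with a set of $ke$
indices. Define a hypergraph on it by taking, for each $i\in\Z/k\Z$,
\[
 f-1\text{ copies of }\{(i,1),\dots,(i,e)\}
 \quad\text{and one copy of }\{(i+1,1),(i,2),\dots,(i,e)\}.
\]
This hypergraph is connected, it has $kf$ edges, and every vertex has
degree $f$. Let $X_k$ be the product of the $v_J$ over all edges and the
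$Z_j$ over all vertices. Then
\[
 \sigma(X_k)=kg,\qquad w(X_k)=k\lambda,\qquad
 \text{where }\lambda=efw(U)+ew(Z).
\]
Consider a subsequence of $X_k$ with sum in $E_0$. Since $a\in E_0$, we can
apply Lemma~\ref{lem:triangular} to the sequences $b_j^fZ_j$. For each
vertex $j$, the subsequence contains either $Z_j$ and all edges through
$j$, or none of these terms. By connectedness, $X_k$ is an $E_0$-atom.

\emph{Step 3: compare completions.}
Let $Y_k$ be a shortest sequence over $B_0$ with sum $-kg$. Then $X_kY_k$
is an atom over $S^*$. Lemma~\ref{lem:persistent}(1) gives
$w(Y_k)=1-k\lambda$. By Dickson's lemma, $Y_l=Y_kY$ for some $k<l$ and some
sequence $Y$. Then $X_{l-k}Y$ is a nonempty zero-sum sequence over $S^*$ of
weight zero. This is impossible, since all atoms over $S^*$ have weight
one.
\end{proof}

\subsection{A group with two systems of ladders}

The construction follows the familiar pattern of ladder constructions of
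almost free groups; compare \cite{EklofMekler}. Let $\mu\ge\aleph_1$ be a
cardinal. For every ordinal $\gamma<\mu^+$ of cofinality $\omega$, fix a
strictly increasing sequence $(\gamma_n)_{n\ge0}$ with supremum $\gamma$.
In the product
\[
 \prod_{n\ge0,\ \xi<\omega_1,\ \eta<\mu^+}\Z/p^{n+1}\Z,
\]
let $u(n,\xi,\eta)$ be the standard unit vectors. For $\alpha<\omega_1$ and
$\beta<\mu^+$ of cofinality $\omega$, and for $m\ge0$, put
\[
 t_{\alpha,\beta,m}=\sum_{n\ge m}p^{n-m}
       \bigl(u(n,\alpha_n,\beta)+u(n,\alpha,\beta_n)\bigr).
\]
Let $P(\mu)$ be generated by all the $u(n,\xi,\eta)$ and
$t_{\alpha,\beta,m}$. It is a $p$-group of cardinality $\mu^+$, and its
elements have countable support. For each such pair $(\alpha,\beta)$ and
each $y\in P(\mu)$, the coordinates of $y$ satisfy
\begin{equation}\label{eq:coordinates}
 y(n,\alpha_n,\beta)=y(n,\alpha,\beta_n)\qquad\text{for all large }n.
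\end{equation}
This is clear for the generators $t_{\alpha,\beta,m}$. Every other
generator vanishes at both positions for large $n$, because ladders with
different suprema agree only finitely often.

\begin{theorem}\label{thm:counterexample}
If $A$ is a torsion-free group with $|A|\le\mu$, then
$G=P(\mu)\oplus A$ does not belong to $\HF$.
\end{theorem}

\begin{proof}
Suppose that $S$ is half-factorial and $[S]=G$, and let $w$ be a rational
weight with value one on all atoms. Extend the coordinates to $G$ by
letting them vanish on $A$.

\emph{Step 1: choose the models.}
Take $B\subseteq S$ with $|B|\le\mu$ and $A\subseteq L=[B]$. Then $L$ is a
subgroup. Let $M_2$ be the union of an $\omega$-chain of models of
cardinality $\mu$, each belonging to the next, the first of which includes
$\mu\cup\{\mu,B\}$. Then $L\subseteq M_2$, and $\beta=M_2\cap\mu^+$ is an
ordinal of cofinality $\omega$. Let $M_1$ be a countable model with
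$M_2\in M_1$, and put $\alpha=M_1\cap\omega_1$. Note that $\beta\in M_1$
and $\alpha\in M_2$.

With $N_i=M_i\cap G$, we therefore have
\[
 u(n,\alpha_n,\beta)\in N_1,\qquad u(n,\alpha,\beta_n)\in N_2.
\]
An element of $N_i$ has its countable support inside $M_i$. Hence $N_2$
vanishes at all positions $(n,\alpha_n,\beta)$, and $N_1$ vanishes at all
positions $(n,\alpha,\beta_n)$. The third indices in the supports of the
elements of $L$ have a bound below $\mu^+$, and hence one in
$M_2\cap\mu^+=\beta$. So $N_1'=N_1+L$ vanishes at $(n,\alpha,\beta_n)$ for
all large $n$.

\emph{Step 2: split a limit.}
Put $t=t_{\alpha,\beta,0}$ and choose a sequence $X$ with sum $t$. The
partial sums $t_m=t-p^mt_{\alpha,\beta,m}$ lie in $N_1+N_2$ and satisfy
$pt_m=0$. Let $N_0=N_1'\cap N_2$, so that $\Gamma=G/N_0$ is a $p$-group.
Lemma~\ref{lem:deep}, applied in $\Gamma$, gives sequences $D_m$ over
$m$-deep subfamilies with $\sigma(D_m)\equiv t_m-t\pmod{N_0}$.

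Factor $XD_m$ into $(N_1+N_2)$-atoms. By Lemma~\ref{lem:two-models}, we can
group the factors to obtain
\[
 XD_m=(X_1D_{m,1})(X_2D_{m,2}),
\]
where the two sums $v_{m,1}$ and $v_{m,2}$ lie in $N_1'$ and $N_2$,
respectively. Restrict to infinitely many $m$ for which the partition
$X=X_1X_2$ is the same. Since $p(v_{m,1}+v_{m,2})\in N_0$, both $pv_{m,1}$
and $pv_{m,2}$ lie in $N_0$. The sums $\sigma(D_{m,i})$ therefore have
bounded order in $\Gamma$. By \eqref{eq:limit}, the elements
$y_i=\sigma(X_i)$ satisfy
\[
 t=y_1+y_2,\qquad y_1\in N_1'+p^jG,\qquad y_2\in N_2+p^jG
 \qquad(j\in\N).
\]

\emph{Step 3: compare coordinates.}
A coordinate with first index $n$ vanishes on $p^{n+1}G$. By Step~1,
$y_1(n,\alpha,\beta_n)=0$ for large $n$, and $y_2(n,\alpha_n,\beta)=0$ for
all $n$. The latter gives
$y_1(n,\alpha_n,\beta)=t(n,\alpha_n,\beta)=p^n\ne0$. This contradicts
\eqref{eq:coordinates}.
\end{proof}

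\begin{proof}[Proof of part \textup{(4)} of the Main Theorem]
Let $\rho$ be infinite and put $\mu=\max\{\aleph_1,\rho\}$. By part (3),
all groups of rank $\rho$ and cardinality at most $\mu$ belong to $\HF$.
By Theorem~\ref{thm:counterexample}, the group $P(\mu)\oplus\Z^{(\rho)}$
does not. Its cardinality is $\mu^+=\max\{\aleph_2,\rho^+\}$.

Let $\rho$ be finite. There is a $p$-group $P$ of cardinality $\aleph_1$
with $P^1=0$ and $P/pP$ countable \cite[Corollary~3.10]{Kim}. It is not a
direct sum of cyclic groups, so $P\oplus\Z^\rho\notin\HF$ by part (1). All
countable groups belong to $\HF$.
\end{proof}

\subsection{Concluding remarks}

The last example shows how abruptly the problem changes with the rank. No
group $P\oplus\Z^r$ with $r$ finite is realizable, whereas
$P\oplus\Z^{(\aleph_0)}$ is.

The Main Theorem does not describe $\HF$ completely. We have not decided
whether the condition in part (1) is sufficient when $T^1$ is not simply
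presented. Nor have we decided whether the obstruction extends to groups of
finite rank whose torsion-free quotient is not finitely generated, such as
$T\oplus\Q$. Finite generation is needed for (D2) in
Proposition~\ref{prop:finite-rank}. In uncountable rank, parts (3) and (4)
give the exact cardinal threshold, but we have no counterpart of the
criterion in part (2).

\end{document}
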